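# Trapping of the thermal neutrino flavor pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primordial lepton asymmetry can suppress its own resonant flavor conversion, an effect that has been attributed to a loss of adiabaticity. We show that a thermal neutrino gas has a stronger mechanism, which single-energy models lack. In the collisionless two-flavor problem at strong self-coupling, we prove that the asymmetry moves like the magnetization of a small ferromagnetic grain, with an anisotropy supplied by the spread of neutrino energies. Within a window of chemical potentials, which we determine exactly, it stays trapped in one well, and conversion fails even for arbitrarily slow expansion. We also prove bounds that hold for every expansion history. For opposite chemical potentials and 1–3 mixing, less than 5% of the asymmetry converts, whereas the single-energy model permits complete conversion. At small mixing angle, the edges of the window are exactly the thresholds for precession reversal.

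---

Neutrino oscillations connect the lepton asymmetries of the very early universe, which may have driven the production of sterile neutrino dark matter [1], to those constrained by Big Bang nucleosynthesis [2]. The connection is now computed with detailed kinetic codes [3–5]. Because neutrino–neutrino forward scattering makes the problem nonlinear, analytic statements about how much flavor converts remain scarce.

In this Letter we return to the suppression of Mikheyev–Smirnov–Wolfenstein (MSW) conversion [6] found numerically in Ref. [7]. Johns and Fuller [8] explained it using the gyroscopic flavor pendulum [9], in which all neutrinos share one energy. The precession of the pendulum can slow down or reverse, and if it is slow at resonance the pendulum is left behind. Suppression of this kind depends on the expansion being fast enough. We show that a thermal spectrum also raises a barrier against conversion, and that the barrier survives in the adiabatic limit.

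Strong self-coupling synchronizes all energy modes [10]. At leading order they pass through the MSW resonance together, like a single mode of energy $\pi T$, with a frequency proportional to the sum $\eta_e+\eta_x$ of the degeneracy parameters [11, 12]. For $\eta_e=-\eta_x$ this frequency vanishes and the flavor appears frozen [2, 10]. Froustey and Pitrou [3] obtained the next order by formal averaging, checked it numerically, and showed that it restarts the oscillations. Their work is the closest to ours, and the quadratic term in Eq. (3) below is their correction in mechanical form. We add a proof of its validity and, as our main result, the trapping that it causes at the MSW resonance, with thresholds and bounds.

We consider homogeneous, collisionless $\nu_e$–$\nu_x$ mixing in a relativistic $e^\pm$ plasma. This is the setting of Ref. [8] with the full spectrum retained, and we normalize the Hamiltonian as in Ref. [7]. Label neutrinos by $y=E/T$ and antineutrinos by $y=-E/T$. The normalized polarization vectors start at $\mathbf p_y=\hat{\mathbf z}$ at temperature $T_i$ and obey

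$$
\dot{\mathbf p}_y=(\omega\mathbf G_y+\kappa\mathbf M)\times\mathbf p_y,\qquad 
\mathbf G_y=\frac{\pi}{y}\mathbf B-\lambda\frac{y}{\pi}\hat{\mathbf z},\qquad \mathbf M=\langle\mathbf p_y\rangle. \tag{1}
$$

The average runs over all real $y$, with normalized weight proportional to $y^2[f(y-\eta_e)-f(y-\eta_x)]$, where $f(y)=1/(e^y+1)$. The vacuum frequency is $\omega=|\delta m^2|/2\pi T$. The self-coupling is $\kappa=\sqrt2G_FT^3D$, where $D\simeq(\eta_e-\eta_x)/6$ is the initial flavor asymmetry in units of $T^3$. The thermal potential [13] enters through

$$
\lambda=\left(\frac{T}{T_*}\right)^6,\qquad T_*^6=\frac{45\,|\delta m^2|\,m_W^2}{28\sqrt2\,\pi^4G_F}. \tag{2}
$$

Unless otherwise stated we take the inverted hierarchy, which has the resonance. Then $\mathbf B=(s,0,c)$, with $s=\sin2\theta>0$ and $c=\cos2\theta>0$. For $|\delta m^2|=2.5\times10^{-3}\,\mathrm{eV}^2$ one finds $T_*\approx5.0$ MeV. A star will denote evaluation at $T_*$.

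At strong coupling, $\varepsilon=\omega_*/|\kappa_*|\ll1$, the motion is governed by an energy on the unit sphere,

$$
\mathcal E(\mathbf n)=q\,\mathbf G\cdot\mathbf n-\tfrac12\,\mathbf n\cdot K\mathbf n, \tag{3}
$$

$$
\mathbf G=\mathbf B-\lambda\hat{\mathbf z},\qquad 
K=3\mathbf B\mathbf B^{T}-\lambda(\mathbf B\hat{\mathbf z}^{T}+\hat{\mathbf z}\mathbf B^{T})+\tfrac75\lambda^2\hat{\mathbf z}\hat{\mathbf z}^{T}. \tag{4}
$$

The chemical potentials enter $\mathcal E$ through a single number $r$:

$$
q=r\lambda^{2/3},\qquad r=\frac{G_FT_*^4\,(\eta_e^2-\eta_x^2)}{\sqrt2\,|\delta m^2|}\approx\frac{\eta_e^2-\eta_x^2}{(6.9\times10^{-4})^2}. \tag{5}
$$

The precise statement is as follows; all proofs are in the Supplemental Material. Let $T(t)$ decrease smoothly, at any rate, from $T_i$ to $T_f$. Let $\eta^2=\eta_e^2+\eta_x^2\le1$ and $\Gamma=\int\omega^2dt/|\kappa|$. For small $\varepsilon$ there is a unit vector $\mathbf n=\mathbf M+O(\varepsilon^2)$, initially equal to $\hat{\mathbf z}$, such that

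$$
\dot{\mathbf n}=\frac{\omega^2}{\kappa}\nabla\mathcal E\times\mathbf n+\mathbf F,\qquad 
\Delta\equiv\int|\mathbf F|\,dt\le C\left[\Gamma(\varepsilon^{1/3}+\eta^2)+\varepsilon^2\right]. \tag{6}
$$

Here $C$ depends only on $r$, $T_i/T_*$ and $T_f/T_*$. The comoving excess of $\nu_e$ over $\nu_x$ satisfies $P_z(T)/P_z(T_i)=n_z+O(\varepsilon)$. The residual $\Delta$ vanishes as $\varepsilon,\eta\to0$ with the other quantities fixed. We keep it in our estimates so that they apply to Eq. (1) itself.

Equation (3) is the energy of a single-domain magnet, as in the model of Stoner and Wohlfarth [14], with applied field $-q\mathbf G$ and anisotropy $K$. (Inhomogeneous fields are known to generate a similar quadratic term in exchange-locked atomic spins [15].) For a single energy, $K$ would be $\mathbf G\mathbf G^T$, which nearly vanishes at resonance. For a thermal spectrum it is $\langle\mathbf G_y\mathbf G_y^T\rangle$, which stays large because different modes resonate at different temperatures. As $\theta\to0$, for example, $K_{zz}=3-2\lambda+\frac75\lambda^2\ge\frac{16}7$.

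This difference changes where the wells of the anisotropy lead. Let $K_1\ge K_2$ be the eigenvalues of $K$ in the plane of $\mathbf B$ and $\hat{\mathbf z}$, with eigenvectors $\mathbf e_1,\mathbf e_2$, and let $k=K_1-K_2$. The easy axis $\mathbf e_1$ starts at $\hat{\mathbf z}$. For a single energy it turns over to $-\mathbf B$, which is MSW conversion. For the thermal spectrum it ends at $+\mathbf B$ whenever

$$
\cos2\theta>c_0\equiv\sqrt{5/21}. \tag{7}
$$

We assume this from now on. It is amply satisfied by $\theta_{13}$, for which we use $\sin^2\theta_{13}=0.022$.

The applied field can destroy the occupied well. With $G_j=\mathbf G\cdot\mathbf e_j$, define

$$
R(\lambda)=\frac{k}{\lambda^{2/3}\left(|G_1|^{2/3}+|G_2|^{2/3}\right)^{3/2}},\qquad \lambda_0=\sqrt{4c^2+5}-2c,
$$

$$
r_+=\min_{\lambda\le\lambda_0}R,\qquad r_-=\min_{\lambda\ge\lambda_0}R,\qquad 
r_c=R(\lambda_0)=\frac{\frac{42}5c\lambda_0-6}{\lambda_0^{2/3}\sqrt{6(1-c\lambda_0)}}. \tag{8}
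$$

The minimum $\mathbf m(\lambda)$ of $\mathcal E$ that starts at $\hat{\mathbf z}$ remains nondegenerate at all temperatures in exactly two cases:

$$
\mathbf m(0)=\begin{cases}+\mathbf B\quad\text{(trapping)}, & -r_-<r<r_+,\\ -\mathbf B\quad\text{(complete conversion)}, & r>r_c.\end{cases} \tag{9}
$$

In both cases the system follows this minimum if the expansion is slow. For a Hubble rate $H\propto T^2$, set $\gamma=\omega_*^2/6|\kappa_*|H_*$. Then at all times

$$
|\mathbf n-\mathbf m|\le C(\theta,r)\left[(T_*/T_i)^6+\gamma^{-1}+\Delta\right]. \tag{10}
$$

For all other $r$ the minimum degenerates at a finite temperature, and we do not determine the final state.

For $\theta_{13}$, Eq. (8) gives $r_-\approx1.4$, $r_+\approx3.8$ and $r_c\approx7.4$. With $\eta_x=0$, adiabatic evolution therefore traps the asymmetry for $|\eta_e|\lesssim1.3\times10^{-3}$ and converts it for $|\eta_e|\gtrsim1.9\times10^{-3}$. The single-energy model, in the same limit, converts it completely for every $r\ge0$. Throughout $0\le r<r_+$, the two models have opposite adiabatic limits.

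Trapping also yields bounds that make no reference to the expansion rate. For opposite degeneracies ($r=0$) and any history $T(t)$, the angle $\alpha$ between $\mathbf n$ and $\mathbf e_1$ remains acute and obeys

$$
\sin\alpha\le\sqrt{\frac{(1+c)(1-c_0)}{2(c-c_0)}}\left[2\arcsin\left(\frac{\sqrt{21}}4\sin2\theta\right)-2\theta\right]+O(\Delta), \tag{11}
$$

provided the right side is below one. A small nonzero $r$ adds at most $O(|r|^{1/2})$. For $\theta_{13}$ and $\Delta\to0$, the bound is $\sin\alpha<0.402$. Since $\mathbf e_1\to\mathbf B$ below the resonance, the converted fraction $(1-\mathbf n\cdot\mathbf B)/2$ ends below 4.3%, however the universe expands.

At small mixing angle, a bound of this kind covers the whole window. Define

$$
\Omega(\lambda)=3-2\lambda+\tfrac75\lambda^2-q(1-\lambda),\qquad g(\lambda)=\frac{3-\lambda-q}{\Omega}. \tag{12}
$$

As $\theta\to0$, the edges of the window tend to $r_-^0\approx2.28$ and $r_+^0\approx7.38$, and $\Omega$ is positive at all temperatures exactly when $-r_-^0<r<r_+^0$. For each such $r$, small $\theta$, and any history with $\Delta\le\theta$,

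$$
|\mathbf n-\mathbf m|\le2\theta\int_0^\infty\left|\frac{dg}{d\lambda}\right|d\lambda+O(\theta^3+\Delta). \tag{13}
$$

The converted fraction is thus $O(\theta^2)$, uniformly in the history. The window is sharp: beyond either edge, no bound $|\mathbf n-\hat{\mathbf z}|\le C\theta$ holds for all expansion rates.

What happens beyond the edges is precession reversal. At small $\theta$ the pendulum precesses about the flavor axis at the frequency

$$
\omega_{\rm eff}=-\frac{\omega^2}{\kappa}\,\Omega. \tag{14}
$$

For the normal hierarchy, $\Omega$ is replaced by $3+2\lambda+\frac75\lambda^2+q(1+\lambda)$. Without the matter potential one has $\Omega=3\mp q$, which reproduces the criterion of Ref. [8]: reversal depends only on the sign of $\eta_e^2-\eta_x^2$. With matter and a thermal spectrum, the frequency changes sign at some temperature if and only if

$$
r>r_+^0\ \text{ or }\ r<-r_-^0\quad\text{(inverted)},\qquad r<-r_N^0\approx-2.59\quad\text{(normal)}, \tag{15}
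$$

and it then does so exactly twice. In the inverted hierarchy at large $|r|$, one of the two reversals becomes the ordinary level crossing.

In the standard cosmology, $\varepsilon\approx2.3\times10^{-7}/|\eta_e-\eta_x|$ and $\gamma\approx2.6\times10^{-4}/|\eta_e-\eta_x|$. Slow passage at $r$ of order unity therefore corresponds to nearly equal degeneracies. The "minimal transformation" example of Ref. [7], with $\eta_e=5\times10^{-5}$ and $\eta_x=0$, has $\varepsilon\approx r\approx0.005$ and lies deep inside the window. The neighboring examples in that study, which do transform, have $\varepsilon\approx0.1$ and $r\approx50$. This comparison is qualitative, since we have not evaluated the constant in Eq. (6).

Our results concern the coherent two-flavor model and are not predictions for nucleosynthesis. Collisions are faster than the expansion near $T_*$, and the third flavor and loop corrections to self-refraction [16] can also matter. So can the potential $V\hat{\mathbf z}$ from net charged-lepton densities [17, 18]. When $V$ is of order $\omega^2/\kappa$, it adds $(\kappa V/\omega^2)n_z$ to Eq. (3) and shifts the thresholds. For $V\propto T^3$, Eq. (13) still holds with $\Omega$ replaced by $\Omega-\kappa V/\omega^2$, provided this stays positive.

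Averaging the Hamiltonian over momentum discards the spectral variance that sustains the barrier at resonance. It would be worthwhile to learn how much of the trapping survives in calculations that keep both the spectrum and the collisions.

---

# Supplemental material

## I. Synchronization and the thermal spectrum

We first derive Eq. (6). Constants in this section depend only on $r$, $T_i/T_*$ and $T_f/T_*$.

Because $f(-y)=1-f(y)$, the function $f(y-\eta_e)-f(y-\eta_x)$ gives the initial neutrino polarization for $y>0$ and minus the antineutrino polarization for $y<0$. It has one sign, so $\langle\cdot\rangle$ is a probability average. It equals $\int_{\eta_x}^{\eta_e}[-f'(y-\eta')]\,d\eta'$, and $-f'$ is an even probability density with second and fourth moments $\pi^2/3$ and $7\pi^4/15$. Up to relative errors $O(\eta^2)$, therefore,

$$
\left\langle\frac\pi y\right\rangle=\left\langle\frac y\pi\right\rangle=\frac{3(\eta_e+\eta_x)}{2\pi}=\frac{q\omega}\kappa,\qquad 
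\left\langle\frac{\pi^2}{y^2}\right\rangle=3,\qquad\left\langle\frac{y^2}{\pi^2}\right\rangle=\frac75. \tag{S1}
$$

The weight is at most $Cy^2e^{-|y|}$, so the modes with $|\mathbf G_y|>X$ have total weight at most $CX^{-3}$.

Write $\mathbf a=\omega\mathbf G_y/\kappa$, $\boldsymbol\xi=\mathbf p-\mathbf M$ and $\sigma^2=\langle\xi^2\rangle=1-M^2$. By Eq. (S1), $\langle\mathbf a\rangle=O(\varepsilon^2)$ and $\langle a^2\rangle=O(\varepsilon^2)$. The same estimates hold for $\partial_\lambda\mathbf a$.

Since $\dot{\mathbf p}$ is orthogonal to $\mathbf M+\mathbf a$,

$$
\frac d{dt}\left[\tfrac12M^2+\langle\mathbf a\cdot\mathbf p\rangle\right]=\dot\lambda\,\langle\partial_\lambda\mathbf a\cdot\mathbf p\rangle .
$$

By the Cauchy–Schwarz inequality, both averages are at most $C(\varepsilon^2+\varepsilon\sigma)$ in magnitude. Initially $\sigma=0$, and $\lambda$ is monotonic. Integration gives $\sigma_{\max}^2\le C(\varepsilon^2+\varepsilon\sigma_{\max})$. Hence, for every history,

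$$
\sigma\le C\varepsilon,\qquad \dot{\mathbf M}=\kappa\langle\mathbf a\rangle\times\mathbf M+\kappa\langle\mathbf a\times\boldsymbol\xi\rangle=O(\kappa\varepsilon^2). \tag{S2}
$$

The first estimate also gives $P_z(T)/P_z(T_i)=M_z+O(\varepsilon)$.

To evaluate $\langle\mathbf a\times\boldsymbol\xi\rangle$, take the cross product of $\mathbf M$ with Eq. (1):

$$
M^2\boldsymbol\xi=(\mathbf M\cdot\boldsymbol\xi)\mathbf M+\mathbf M\times[\mathbf a\times(\mathbf M+\boldsymbol\xi)]-\kappa^{-1}\mathbf M\times(\dot{\mathbf M}+\dot{\boldsymbol\xi}).
$$

The condition $|\mathbf p|=1$ implies $2\mathbf M\cdot\boldsymbol\xi=\sigma^2-\xi^2$. Crossing with $\mathbf a$ and averaging, we obtain

$$
M^2\langle\mathbf a\times\boldsymbol\xi\rangle=-\left(\langle\mathbf a\mathbf a^T\rangle\mathbf M\right)\times\mathbf M-\kappa^{-1}\langle\mathbf a\times(\mathbf M\times\dot{\boldsymbol\xi})\rangle+O\!\left(\langle a\xi^2\rangle+\langle a^2\xi\rangle+\varepsilon^4\right). \tag{S3}
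$$

The remainder needs care, because the softest modes are not synchronized. Split the averages at $|\mathbf G_y|=X$, using Eq. (S2) below $X$ and $\xi\le2$ above it. The tail bound gives

$$
\langle a\xi^2\rangle\le C\varepsilon\,(X\varepsilon^2+X^{-2}),\qquad 
\langle a^2\xi\rangle\le C\varepsilon^2(\varepsilon X^{1/2}+X^{-1}).
$$

In the second estimate we used Cauchy–Schwarz and the fact that the truncated fourth moment of $|\mathbf G_y|$ is $O(X)$. With $X=\varepsilon^{-2/3}$, the remainder in Eq. (S3) is $O(\varepsilon^{7/3})$.

The term containing $\dot{\boldsymbol\xi}$ is removed by defining

$$
\mathbf N=\mathbf M+M^{-2}\langle\mathbf a\times(\mathbf M\times\boldsymbol\xi)\rangle=\mathbf M+O(\varepsilon^2).
$$

In $\dot{\mathbf N}$ the two terms with $\dot{\boldsymbol\xi}$ cancel. Differentiating the other factors produces $O(\varepsilon^2|\dot\lambda|+\varepsilon^2|\dot{\mathbf M}|)$. Thus

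$$
\dot{\mathbf N}=\kappa\left[\langle\mathbf a\rangle-\langle\mathbf a\mathbf a^T\rangle\mathbf N\right]\times\mathbf N+O\!\left(|\kappa|\varepsilon^{7/3}+\varepsilon^2|\dot\lambda|\right).
$$

Since $|\mathbf N|=1+O(\varepsilon^2)$, the same equation holds for $\mathbf n=\mathbf N/|\mathbf N|$. Inserting Eq. (S1) and using $|\kappa|\varepsilon^2\le C\omega^2/|\kappa|$ proves Eq. (6). An additional potential $V\hat{\mathbf z}$, with $\kappa V/\omega^2$ a fixed smooth function of $\lambda$, shifts $\mathbf a$ by $O(\varepsilon^2)$ and leaves every estimate intact.

## II. The easy axis and the astroid

Let $\varphi$ be the angle of $\mathbf e_1$ from $\hat{\mathbf z}$. Put $\lambda=\sqrt{15/7}\,e^\ell$ and $s_0=(1-c_0^2)^{1/2}=4/\sqrt{21}$. Equation (4) gives

$$
ke^{2i\varphi}=K_{zz}-K_{xx}+2iK_{xz}=\frac{2\lambda}{c_0}e^{2i\theta}\left(c\cosh\ell-c_0-is\sinh\ell\right),\qquad 
\operatorname{tr}K=\frac{2\lambda}{c_0}(\cosh\ell-cc_0). \tag{S4}
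$$

As $\ell$ falls from $+\infty$ to $-\infty$, the complex factor in parentheses crosses the real axis once, at $c-c_0$. If $c<c_0$, then $\varphi$ runs from $0$ to $2\theta-\pi$. If $c>c_0$, it runs from $0$ to $2\theta$. This proves the criterion (7).

In the second case, $\tan2(\varphi-\theta)=-s\sinh\ell/(c\cosh\ell-c_0)$. Its only turning points are at $\cosh\ell=c/c_0$, where $\sin2(\varphi-\theta)=\pm s/s_0$. Adding the three monotonic pieces gives

$$
\int|d\varphi|=2\arcsin(s/s_0)-2\theta. \tag{S5}
$$

Equation (S4) also gives $(k/\operatorname{tr}K)^2=1-s^2s_0^2/(\cosh\ell-cc_0)^2$. The ratio $\varrho=K_1/k$ therefore equals one at both ends and has a single maximum, at $\ell=0$:

$$
\varrho_{\max}=\frac{(1+c)(1-c_0)}{2(c-c_0)}. \tag{S6}
$$

Next we find the sign of $G_1$. Writing $K=\mathbf G\mathbf G^T+2\mathbf B\mathbf B^T+\frac25\lambda^2\hat{\mathbf z}\hat{\mathbf z}^T$ shows that $\mathbf G$ is an eigenvector exactly when $5(1-c\lambda)=\lambda(\lambda-c)$, that is, at $\lambda=\lambda_0$. Now $G_1$ is negative at large $\lambda$, equals one at $\lambda=0$, and can vanish only where $\mathbf G$ is an eigenvector. It therefore has the sign of $\lambda_0-\lambda$. At $\lambda_0$,

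$$
|\mathbf G|^2=6(1-c\lambda_0),\qquad K_2=8(1-c\lambda_0),\qquad\operatorname{tr}K=10-\tfrac{38}5c\lambda_0,
$$

which gives the value of $r_c$ in Eq. (8).

A stationary point $\mathbf m$ of $\mathcal E$ obeys $q\mathbf G-K\mathbf m=-\Lambda\mathbf m$ for some multiplier $\Lambda$. With $\mathbf d=\mathbf n-\mathbf m$, the relation $\mathbf m\cdot\mathbf d=-|\mathbf d|^2/2$ yields the exact identities

$$
\mathcal E(\mathbf n)-\mathcal E(\mathbf m)=\tfrac12\mathbf d\cdot S\mathbf d,\qquad\nabla\mathcal E\times\mathbf n=(S\mathbf d)\times\mathbf n,\qquad S=\Lambda-K. \tag{S7}
$$

The matrix $K$ is positive semidefinite and vanishes along the normal $\mathbf e_3$ to the plane of $\mathbf B$ and $\hat{\mathbf z}$. A nondegenerate minimum within that plane is therefore also one on the sphere.

The in-plane problem is the Stoner–Wohlfarth construction [14], which we recall. Put $b_j=qG_j$ and $\mathbf n=\mathbf e_1\cos\chi+\mathbf e_2\sin\chi$. For $|\chi|<\pi/2$,

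$$
\frac{d\mathcal E}{d\chi}=\cos\chi\,[b_2+J(\chi)],\qquad J=k\sin\chi-b_1\tan\chi .
$$

Nondegenerate minima are the solutions of $J=-b_2$ with $J'>0$. If $b_1<0$, then $J$ increases through all real values. If $0\le b_1<k$, it increases only where $\cos^3\chi>b_1/k$, covering the range $|J|<(k^{2/3}-b_1^{2/3})^{3/2}$. If $b_1\ge k$, it never increases. So this half-circle contains a nondegenerate minimum, necessarily unique, exactly when

$$
b_1<0\qquad\text{or}\qquad|b_1|^{2/3}+|b_2|^{2/3}<k^{2/3}. \tag{S8}
$$

The second condition, the interior of the astroid, is $|r|<R(\lambda)$. Given the sign of $G_1$, Eq. (S8) holds for all $\lambda$ exactly when $-r_-<r<r_+$. The minimum then ends at $\mathbf e_1(0)=\mathbf B$.

For $r>r_c$, $b_1$ passes from negative to positive while $|b_2|>k$. The minimum then crosses $|\chi|=\pi/2$ with curvature $|b_2|-k>0$. It continues as the unique minimum of the opposite half-circle and ends at $-\mathbf B$. In the remaining cases the path meets the astroid from inside with $b_1\ge0$, and the minimum degenerates. This proves Eq. (9).

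For $\theta_{13}$, the minima defining $r_+$ and $r_-$ lie near $\lambda=0.7$ and $2.2$. There Eq. (S4) gives $(k,G_1,G_2)\approx(2.230,\,0.332,\,0.203)$ and $(5.068,\,-1.232,\,0.341)$, so that $R\approx3.77$ and $1.43$.

## III. Slow expansion

We prove Eq. (10) by the usual integration by parts of adiabatic theory. Let a prime denote differentiation with respect to $\tau=-\ln\lambda$. In this section, divide $\mathcal E$ and $S$ by $1+\lambda^2$. Equations (6) and (S7) become

$$
\mathbf n'=\pm\gamma w\,(S\mathbf d)\times\mathbf n+\tilde{\mathbf F},\qquad w=\lambda^{-7/6}(1+\lambda^2)\ge1,
$$

where the sign is that of $\kappa$ and $\int|\tilde{\mathbf F}|\,d\tau=\Delta$.

The rescaled energy depends on time only through functions $\lambda^j/(1+\lambda^2)$ with $0\le j\le2$. These have limits as $\tau\to\pm\infty$, and their derivatives decay exponentially. The minimum is nondegenerate for all $\lambda\in[0,\infty]$, endpoints included. It follows that $\mathbf m'$, $\mathbf m''$ and $S'$ are bounded and integrable. It also follows that $U=\frac12\mathbf d\cdot S\mathbf d$ is uniformly comparable to $|\mathbf d|^2$ for small $|\mathbf d|$.

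Using $\mathbf m\cdot\mathbf m'=0$, and omitting $\tilde{\mathbf F}$ for the moment, we have

$$
U'=-\mathbf m'\cdot S\mathbf d+\tfrac12\mathbf d\cdot S'\mathbf d,\qquad
(\mathbf m\times\mathbf m')\cdot\mathbf d'=\mp\gamma w\left[\mathbf m'\cdot S\mathbf d+O(|\mathbf m'||\mathbf d|^2)\right].
$$

The term $\mathbf m'\cdot S\mathbf d$ therefore cancels from the derivative of

$$
\tilde U=U\mp\frac{(\mathbf m\times\mathbf m')\cdot\mathbf d}{\gamma w}+\frac{C_1}{\gamma^2}.
$$

For a large enough constant $C_1$, $\tilde U$ is comparable to $|\mathbf d|^2+\gamma^{-2}$. Restoring $\tilde{\mathbf F}$, and noting that $w'/w$ is bounded, we find

$$
\tilde U'\le h(\tau)\,\tilde U+C|\tilde{\mathbf F}|\,\tilde U^{1/2},
$$

with $h$ integrable and independent of $\gamma$. Initially $|\mathbf d|=O(1/\lambda_i)$, because the transverse gradient of the rescaled energy at $\hat{\mathbf z}$ has that size. When the bracket in Eq. (10) is small, Gronwall's inequality gives the stated bound and keeps $\mathbf d$ in the required neighborhood. Otherwise the bound follows from $|\mathbf d|\le2$.

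The same argument applies to the single-energy model, whose energy is $q\,\mathbf G\cdot\mathbf n-\frac12(\mathbf G\cdot\mathbf n)^2$ up to positive rescalings of $r$ and $T_*$. For $r\ge0$, the point $-\mathbf G/|\mathbf G|$ is a nondegenerate minimum at all temperatures. It runs from $\hat{\mathbf z}$ to $-\mathbf B$, so adiabatic conversion is complete in that model.

## IV. Arbitrary expansion

Precession conserves the instantaneous energy. Apart from the residual $\mathbf F$, a function of that energy changes only through its explicit dependence on $\lambda$, so the expansion rate drops out.

For $r=0$, write $n_j=\mathbf n\cdot\mathbf e_j$ and take

$$
W=\frac{2\mathcal E+K_1}k=n_2^2+\varrho\,n_3^2\ \ge\ \sin^2\alpha .
$$

Its explicit variation is $-2n_1n_2\,d\varphi+n_3^2\,d\varrho$. With $(\cdot)_+$ denoting the positive part,

$$
d\sqrt W\le|d\varphi|+\tfrac12\sqrt W\,(d\ln\varrho)_++\sqrt\varrho\,|\mathbf F|\,dt. \tag{S9}
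$$

Initially $\sqrt W=|\sin\varphi(\lambda_i)|$, which is at most the variation of $\varphi$ over $\lambda>\lambda_i$. Integration gives

$$
\sqrt W\le\sqrt{\varrho_{\max}}\int|d\varphi|+O(\Delta).
$$

With Eqs. (S5) and (S6), this is Eq. (11). While $W<1$ the component $n_1$ cannot vanish, so $\alpha$ stays acute.

For $r\ne0$, keep $W=n_2^2+\varrho n_3^2$ and set $\boldsymbol\beta=q\mathbf G/k$. This vector vanishes at $\lambda=0$ and $\infty$, and its total variation is $O(r)$. Precession now conserves $W+2\boldsymbol\beta\cdot\mathbf n$. Consider

$$
Z=W+2\boldsymbol\beta\cdot\mathbf n+2\int_0^\lambda|d\boldsymbol\beta|+2\int_t^{t_f}|\boldsymbol\beta||\mathbf F|\,dt .
$$

Then $Z\ge W$, and $Z$ obeys Eq. (S9) in place of $W$. Initially $Z=W+O(r)$, which gives the stated correction $O(|r|^{1/2})$.

We turn to Eq. (13). For $-r_-^0<r<r_+^0$, the function $\Omega/(1+\lambda^2)$ has a positive lower bound on $[0,\infty]$. At $\theta=0$ the minimum is $\hat{\mathbf z}$, with $\Lambda=\Omega$. The implicit function theorem then applies uniformly in $\lambda$. Since the polar angle of $\mathbf m$ is odd in $\theta$, it equals $2\theta g+O(\theta^3)$. The remainder is $\theta^3$ times a smooth function of $\theta$ and the coefficients $\lambda^j/(1+\lambda^2)$, so its total variation is also $O(\theta^3)$. Thus

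$$
\int|d\mathbf m|=2\theta\int|dg|+O(\theta^3). \tag{S10}
$$

Now take $Y=\mathbf d\cdot(1-K/\Lambda)\mathbf d$, which precession conserves by Eq. (S7). The $zz$, $xz$ and $xx$ entries of $K/\Lambda$ are $O(1)$, $O(\theta)$ and $O(\theta^2)$, as are their total variations. Fix a large constant $A$. While $|\mathbf d|\le A\theta$, both $\mathbf n$ and $\mathbf m$ lie within $O(\theta)$ of $\hat{\mathbf z}$. The $z$ components of $\mathbf d$ and $d\mathbf m$ are then smaller than their lengths by a factor $O(\theta)$. Consequently $Y=|\mathbf d|^2[1+O(\theta^2)]$ and

$$
d\sqrt Y\le[1+O(\theta^2)]\,|d\mathbf m|+\theta^2\sqrt Y\,d\nu+C|\mathbf F|\,dt,
$$

where $\nu$ is a finite measure in $\lambda$ that does not depend on the history. The initial $|\mathbf d|$ is at most the variation of $\mathbf m$ over $\lambda>\lambda_i$. Gronwall's inequality and Eq. (S10) give Eq. (13). For large $A$ and small $\theta$ the result is below $A\theta$, so it holds at all times.

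A potential $V\propto T^3$ adds a multiple of $\lambda^{4/3}n_z$ to $\mathcal E$. This has the same form as the other coefficients, and the argument is unchanged.

## V. Precession reversal

Linearizing Eq. (6) in $\theta$, with $\mathbf F=0$ and $\psi=n_x+in_y$, gives

$$
\dot\psi=-i\frac{\omega^2}\kappa\left[\Omega\psi-2\theta(3-\lambda-q)\right], \tag{S11}
$$

from which Eq. (14) follows. The normal hierarchy is obtained by taking $\mathbf B=(s,0,-c)$.

The frequency vanishes where $r=R_0(\lambda)$ in the inverted hierarchy, and where $r=-R_0(-\lambda)$ in the normal hierarchy, with

$$
R_0(v)=\frac{3-2v+\frac75v^2}{|v|^{2/3}(1-v)}.
$$

For $v>0$, $|R_0|$ is the $\theta\to0$ limit of $R$. On each of the intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, the function $R_0$ has a fixed sign and diverges at both ends. Its critical points solve

$$
7v^3-8v^2-65v+30=0,
$$

so there is exactly one in each interval. They lie at $v\approx-2.77$, $0.447$ and $3.47$, where $R_0$ equals $r_N^0\approx2.59$, $r_+^0\approx7.38$ and $-r_-^0\approx-2.28$. Beyond each threshold there are exactly two simple zeros. This proves Eq. (15).

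Finally, we show that the window is sharp. The driving term in Eq. (S11) cannot vanish at a zero of $\Omega$, because $q=3-\lambda$ implies $\Omega=2\lambda+\frac25\lambda^2>0$. Start above the first zero, solve Eq. (S11) with an integrating factor, and apply the method of stationary phase at large $\gamma$. Between the two zeros,

$$
\lim_{\theta\to0}\frac{|\psi|}{2\theta}=|3-\lambda-q|\left(\frac{2\pi\gamma\,\lambda^{-7/6}}{|d\Omega/d\tau|}\right)^{1/2}+O(1),
$$

with the leading term evaluated at the first zero. This grows as $\gamma^{1/2}$. No bound $|\mathbf n-\hat{\mathbf z}|\le C\theta$ can therefore hold uniformly in the expansion rate when $r>r_+^0$ or $r<-r_-^0$.
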